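\documentclass[12pt]{amsart}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,booktabs}

\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\bH{\mathbf{H}}
\newcommand\bD{\mathbf{D}}
\newcommand\FG[1]{#1\llbracket\Lambda\rrbracket}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{example}[theo]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Presentations of formal Demazure and Hecke algebras]{A short proof of the presentations \\ of formal affine Demazure and Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hoffnung, Malag\'on-L\'opez, Savage and Zainoulline attached two algebras to a root system and a formal group law, the formal affine Demazure algebra and the formal affine Hecke algebra, and described them by generators and relations. We give one short proof of both descriptions, valid in all Dynkin types. The difficulty is to show that the coefficients of the twisted braid relations have no denominators. We deduce this from the braid relation of the Weyl group, by replacing a single reflection with a Demazure element. We also compute the coefficients by a three-term recurrence and recover the isomorphisms between the algebras of different formal group laws.
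\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The nil Hecke ring of Kostant and Kumar \cite{KK86} and the affine Hecke algebra are each generated by a commutative ring together with one operator for every simple root. These operators satisfy the braid relations, and as a result the algebra has a basis indexed by the Weyl group $W$. For a general formal group law $F$ the operators still exist, but the braid relations fail \cite{BE90}. The resulting algebras $\bD_F$ and $\bH_F$ were introduced in \cite{HMSZ}. The main results of that paper, Theorems~6.14 and~8.14, present them by a commutation rule, a quadratic relation, and braid relations with lower order correction terms.

The coefficients of these correction terms are fractions. The heart of the matter is that they lie in the underlying commutative ring $S$. In \cite{HMSZ} they are computed case by case, with the computations for $B_2$ and $G_2$ omitted. For $\bD_F$ in type $G_2$, and for $\bH_F$ in general, completeness of the relations is proved there only after adjoining the coefficients to $S$.

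Later work showed that nothing needs to be adjoined. For $\bD_F$ this is due to Calm\`es, Zainoulline and Zhong \cite[\S7]{CZZ16}, whose proof goes through the action on $S$ and the torsion index of the root system. Zhong \cite[\S4]{Zho} adapted that method to $\bH_F$, under regularity assumptions on the torsion index and on $F$. A second proof for $\bD_F$, in characteristic zero, uses a general position argument in $\operatorname{Spec} S$ \cite{CZZ17}. There are also descriptions by residue conditions \cite{GKV97,ZZ}, and formulas for the coefficients in dihedral types \cite{Gan}. In a related setting, \cite{Li} isolates the same rank two integrality as the hypothesis for a basis theorem.

Our proof uses neither the polynomial representation, nor the torsion index, nor residues, and it does not compute the coefficients. We describe it for $\bD_F$, where the reflections and the Demazure elements are related by $\delta_l=1-x_l\Delta_l$. Take one of the two reduced words for the longest element $w_0$ of a rank two parabolic subgroup, and let $\beta$ be the positive root attached to its $k$-th letter. Then
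\[
  \delta_{i_1}\dotsm\delta_{i_{k-1}}\,\Delta_{i_k}\,\delta_{i_{k+1}}\dotsm\delta_{i_m}=\tfrac{1}{x_\beta}\,(\delta_{s_\beta w_0}-\delta_{w_0}).
\]
The right side depends on $\beta$ but not on the word. Expanding the left side for both words shows that the denominators of the braid relation are cleared by the product of the $x_\alpha$ with $x_\beta$ \emph{left out}. Since $\beta$ is arbitrary and the $x_\alpha$ are pairwise coprime, there are no denominators.

To our knowledge this use of the displayed identity is new, but the other ingredients are not. Expanding $\delta_{w_0}$ itself, which gives the product of \emph{all} the $x_\alpha$, is classical; see \cite[\S3.1]{Lon} for the additive case. Coprimality of the $x_\alpha$ is used in \cite{CZZ17,ZZ}, and the passage from braid relations to a presentation is standard. The observation that $\bH_F$ becomes a Demazure algebra after a localization is Zhong's \cite[\S4]{Zho}.

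Sections~\ref{sec:FGA} and~\ref{sec:def} fix notation so that the two algebras can be treated together. Section~\ref{sec:pres} proves the presentations, over $S$ itself and in all types. The last two sections are not used in that proof. In Section~\ref{sec:explicit} we compute the coefficients and recover the formulas listed in \cite{HMSZ}. In Section~\ref{sec:iso} we deduce its two remaining theorems, 7.4 and~9.7, which compare different formal group laws. Numbers in \cite{HMSZ} refer to the corrected arXiv version.

\section{Formal group algebras}\label{sec:FGA}

Let $F(u,v)=u+v+a_{11}uv+\dotsb$ be a one-dimensional commutative formal group law over a commutative domain $R$. We write $-_Fu$ for the formal inverse and $n\cdot_Fu$ for the formal multiples, and set
\[
  \mu_F(u)=\frac{-_Fu}{-u}=1-a_{11}u+\dotsb,\qquad
  \kappa(u)=\frac1u+\frac1{-_Fu}=\frac{1-\mu_F(u)^{-1}}{u}.
\]
Thus $\kappa\in R\llbracket u\rrbracket$ has constant term $-a_{11}$, and $\kappa=0$ if and only if $\mu_F=1$.

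For a lattice $\Lambda$, the formal group algebra $\FG{R}_F$ is topologically generated by elements $x_\lambda$, $\lambda\in\Lambda$, with $x_0=0$ and $x_{\lambda+\nu}=F(x_\lambda,x_\nu)$. It is functorial in $\Lambda$. If $\lambda_1,\dotsc,\lambda_n$ is a basis of $\Lambda$, it is the power series ring $R\llbracket x_{\lambda_1},\dotsc,x_{\lambda_n}\rrbracket$ \cite[\S2]{CPZ}, and hence a domain.

We assume that $n\cdot_Fu\ne0$ for all $n\ge1$. Equivalently, $x_\lambda\neq0$ for every nonzero element $\lambda$ of a lattice. This is automatic in characteristic zero. It is implicit in \cite[Def.~6.1]{HMSZ}, where all these $x_\lambda$ are inverted in the fraction field.

Let $\Phi\subset\Lambda$ be a finite reduced root system with simple roots $\alpha_i$, $i\in I$, simple reflections $s_i$, Weyl group $W$ and length function $\ell$. The group acts on $\FG{R}_F$ by $w(x_\lambda)=x_{w\lambda}$, and
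\begin{equation}\label{eq:div}
  x_\alpha \text{ divides } \varphi-s_\alpha(\varphi)\qquad(\varphi\in\FG{R}_F,\ \alpha\in\Phi)
\end{equation}
by \cite[Cor.~3.4]{CPZ}. Put $\kappa_\alpha=\kappa(x_\alpha)=x_\alpha^{-1}+x_{-\alpha}^{-1}$. It is nonzero when $\kappa\neq0$. A subscript $i$ always abbreviates $\alpha_i$.

\begin{lem}\label{lem:prime}
Suppose $\Lambda=\Z\Phi$ and let $\beta\in\Phi$. Then $\FG{R}_F/(x_\beta)$ is a domain, in which $x_\alpha\ne0$ for every root $\alpha\neq\pm\beta$.
\end{lem}

\begin{proof}
The root $\beta$ is $W$-conjugate to a simple root, so it belongs to a basis of $\Lambda$. The quotient is therefore the formal group algebra of the lattice $\Lambda/\Z\beta$. The image of $\alpha$ in this lattice is nonzero because $\Phi$ is reduced.
\end{proof}

\section{Formal affine Demazure and Hecke algebras: definitions}\label{sec:def}

Let $R_F=R\llbracket x_\gamma\rrbracket$, where $x_\gamma$ is a new variable fixed by $W$, and let $\Theta=\mu_F(x_\gamma)-\mu_F(x_\gamma)^{-1}$. Each row of the following table specifies a domain $S$ with a $W$-action and elements $h_\alpha,\mu\in S$.

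\medskip
\begin{center}
\begin{tabular}{llll}
  & $S$ & $h_\alpha$ & $\mu$ \\ \midrule
  Demazure & $\FG{R}_F$ & $1$ & $0$ \\
  Hecke, $\kappa\ne0$ & $\FG{R_F}_F[\kappa_\alpha^{-1}\mid\alpha\in\Phi]$ & $\Theta/\kappa_\alpha$ & $\mu_F(x_\gamma)$ \\
  Hecke, $\kappa=0$ & $\FG{R_F}_F$ & $2x_\gamma$ & $1$
\end{tabular}
\end{center}
\medskip

In the second row $\Theta\ne0$, since $\mu_F\neq1$ has constant term $1$. In the third row $2\ne0$, since otherwise $-_Fu=u$ and $2\cdot_Fu=0$. In both Hecke rows $h_\alpha\kappa_\alpha=\mu-\mu^{-1}$.

Let $Q$ be the fraction field of $S$. The twisted group algebra $Q_W$ has $Q$-basis $\delta_w$, $w\in W$, with $\delta_w\delta_v=\delta_{wv}$ and $\delta_wq=w(q)\delta_w$ for $q\in Q$. We write $\delta_i=\delta_{s_i}$.

\begin{defin}[{\cite[Defs.~6.3 and~8.5]{HMSZ}}]
Put $\Delta_i=x_i^{-1}(1-\delta_i)$ and $Y_i=h_i\Delta_i+\mu\delta_i$. Consider the subring of $Q_W$ generated by $S$ and the $Y_i$. In the first row, where $Y_i=\Delta_i$, it is the \emph{formal affine Demazure algebra} $\bD_F$. In the other rows, where $Y_i$ is denoted $T_i$, it is the \emph{formal affine Hecke algebra} $\bH_F$.
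\end{defin}

It is convenient to shift the generators. Set
\[
  p_\alpha=h_\alpha-\mu x_\alpha,\qquad c_\alpha=p_\alpha/x_\alpha,\qquad X_i=Y_i-\mu=c_i(1-\delta_i).
\]
Note that $w(p_\alpha)=p_{w\alpha}$. For $\bD_F$ we simply have $p_\alpha=1$ and $X_i=\Delta_i$. Up to a unit of $S$, the element $p_\alpha$ is one of the power series
\begin{equation}\label{eq:p}
  1,\qquad \Theta-\mu\kappa_\alpha x_\alpha,\qquad 2x_\gamma-x_\alpha .
\end{equation}
Each of these stays nonzero when all $x_\lambda$, $\lambda\in\Lambda$, are set to zero.

\begin{lem}\label{lem:cancel}
Suppose $\Lambda=\Z\Phi$ and let $\beta\in\Phi$. Let $g$ be a product of elements $x_\alpha$ with $\alpha\ne\pm\beta$ and elements $p_\alpha$ with $\alpha\in\Phi$. If $f\in S$ and $x_\beta$ divides $gf$ in $S$, then $x_\beta$ divides $f$.
\end{lem}

\begin{proof}
The ring $S/x_\beta S$ is a localization, possibly zero, of the domain in Lemma~\ref{lem:prime}, formed over $R$ or $R_F$. The $x_\alpha$ in question and the series \eqref{eq:p} are nonzero in that domain. So multiplication by $g$ is injective on $S/x_\beta S$.
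\end{proof}

Put $\partial_i(\varphi)=c_i(\varphi-s_i\varphi)$ for $\varphi\in Q$. Multiplying out in $Q_W$ gives
\begin{equation}\label{eq:basic}
  X_i\varphi=s_i(\varphi)X_i+\partial_i(\varphi),\qquad
  X_i^2=(c_{\alpha_i}+c_{-\alpha_i})X_i=(h_i\kappa_i-2\mu)X_i .
\end{equation}
By \eqref{eq:div} and the quotient rule $\partial_i(\varphi/g)=(g\,\partial_i\varphi-\varphi\,\partial_ig)/(g\,s_ig)$, the operator $\partial_i$ preserves $S$ and every localization of $S$ at a $W$-stable set.

Choose a reduced word for each $w\in W$, and let $X_w$ and $Y_w$ be the corresponding products. Each is a nonzero multiple of $\delta_w$ plus a combination of the $\delta_v$ with $\ell(v)<\ell(w)$. Hence
\begin{equation}\label{eq:indep}
  \{X_w\}\text{ and }\{Y_w\}\text{ are bases of $Q_W$ over $Q$, on the left and on the right.}
\end{equation}

\section{Formal affine Demazure and Hecke algebras: generators and relations}\label{sec:pres}

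Fix $i\ne j$ in $I$. Let $m$ be the order of $s_is_j$, and let $w_0$ be the longest element of $W_{ij}=\langle s_i,s_j\rangle$. Put $i_k=i$ for $k$ odd and $i_k=j$ for $k$ even, and set
\[
  v_k=s_{i_1}\dotsm s_{i_k},\qquad \beta_k=v_{k-1}(\alpha_{i_k}).
\]
Then $v_m=w_0$, and $\beta_1,\dotsc,\beta_m$ are the positive roots in the span of $\alpha_i,\alpha_j$, each occurring once \cite[VI, \S1, Cor.~2 of Prop.~17]{Bou}. In particular, the \emph{set} $\Pi=\{\beta_1,\dotsc,\beta_m\}$ is unchanged when $i$ and $j$ are interchanged. We write $x_\Pi$, $p_\Pi$, $c_\Pi$ for the products of the $x_\beta$, $p_\beta$, $c_\beta$ over $\Pi$, and
\[
  A=X_iX_jX_i\dotsm,\qquad B=X_jX_iX_j\dotsm\qquad(m\text{ factors each}).
\]

\begin{prop}\label{prop:key}
There are unique elements $\eta^{ji}_w\in S$ such that
\begin{equation}\label{eq:braid}
  \underbrace{Y_jY_iY_j\dotsm}_{m}-\underbrace{Y_iY_jY_i\dotsm}_{m}=\sum_{w\in W_{ij},\ \ell(w)<m}Y_w\,\eta^{ji}_w .
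\end{equation}
\end{prop}

\begin{proof}
Uniqueness follows from \eqref{eq:indep}. Let $L$ be $S$ or $S'=S[p_\alpha^{-1}\mid\alpha\in\Phi]$. Let $M(L)$ be the additive group spanned by all products of elements of $L$ and fewer than $m$ factors $X_i$, $X_j$. By \eqref{eq:basic}, it is spanned over $L$, on either side, by the $X_w$ with $w\in W_{ij}$ and $\ell(w)<m$, and equally by the corresponding $Y_w$. Moreover, for any $\psi_k,y_k\in L$,
\begin{equation}\label{eq:top}
  (\psi_1+y_1X_{i_1})\dotsm(\psi_m+y_mX_{i_m})\equiv\prod_{k=1}^m v_{k-1}(y_k)\cdot A \pmod{M(L)}.
\end{equation}
So the left side of \eqref{eq:braid} is congruent to $B-A$, and it suffices to prove that $A-B\in M(S)$.

We may assume $\Lambda=\Z\Phi$. Indeed, let $S_0$ be the ring $S$ formed for $\Z\Phi$. The natural map $S_0\to S$ is $W$-equivariant and respects $x_\alpha$ and $p_\alpha$. It therefore extends to a homomorphism $S_0[x_\alpha^{-1}\mid\alpha\in\Phi]\rtimes W\to Q_W$, which respects the $X_l$ and carries $M(S_0)$ into $M(S)$.

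\emph{Step 1.} For $l\in\{i,j\}$ we have $p_l\delta_l=p_l-x_lX_l$. Multiply these elements along each of the two reduced words of $w_0$. By \eqref{eq:top},
\[
  (-1)^mx_\Pi A\equiv p_\Pi\delta_{w_0}\equiv(-1)^mx_\Pi B\pmod{M(S)}.
\]
Hence $A-B=\sum_w\eta_wX_w$, summed over $w\in W_{ij}$ with $\ell(w)<m$, where $x_\Pi\eta_w\in S$.

\emph{Step 2.} Let $\beta=\beta_k\in\Pi$. Deleting the $k$-th letter of $s_{i_1}\dotsm s_{i_m}$ leaves $s_\beta w_0$, so
\[
  \delta_{i_1}\dotsm\delta_{i_{k-1}}\,X_{i_k}\,\delta_{i_{k+1}}\dotsm\delta_{i_m}=c_\beta(\delta_{s_\beta w_0}-\delta_{w_0}).
\]
Since $\delta_l=1-c_l^{-1}X_l$ and $c_l^{-1}\in S'$, the left side is congruent to $(-1)^{m-1}(c_\beta/c_\Pi)A$ modulo $M(S')$, by \eqref{eq:top}. The right side involves only $\beta$ and $w_0$, and $\beta$ also occurs for the other reduced word. So it is congruent to $(-1)^{m-1}(c_\beta/c_\Pi)B$ as well. Comparing coefficients by \eqref{eq:indep}, we get $(x_\Pi/x_\beta)\eta_w\in S'$.

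\emph{Step 3.} Put $f=x_\Pi\eta_w\in S$. By Step~2, each $x_\beta$ with $\beta\in\Pi$ divides $gf$ for some product $g$ of elements $p_\alpha$. By Lemma~\ref{lem:cancel}, it divides $f$. The same lemma lets us remove the factors $x_{\beta_1},\dotsc,x_{\beta_m}$ from $f$ one after another. Thus $x_\Pi$ divides $f$, that is, $\eta_w\in S$.
\end{proof}

\begin{theo}\label{thm:main}
Each of the algebras $\bD_F$ and $\bH_F$ is free as a left and as a right $S$-module, with basis $\{Y_w\}_{w\in W}$. It is generated by $S$ and the $Y_i$, subject to the following complete set of relations:
\begin{enumerate}
  \item $\varphi Y_i-Y_is_i(\varphi)=h_i\,\dfrac{\varphi-s_i(\varphi)}{x_i}$ for $\varphi\in S$ and $i\in I$;
  \item $\Delta_i^2=\Delta_i\kappa_i$ in $\bD_F$, and $(T_i+\mu^{-1})(T_i-\mu)=0$ in $\bH_F$, for $i\in I$;
  \item the braid relations \eqref{eq:braid} for $i\neq j$.
\end{enumerate}
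\end{theo}

\begin{proof}
Relations (1) and (2) are \eqref{eq:basic} rewritten with $Y_i=X_i+\mu$, and (3) is Proposition~\ref{prop:key}. Let $\tilde{\mathbf A}$ be the abstract ring defined by these generators and relations. Let $\tilde{\mathbf A}_r$ be the span of the products containing at most $r$ letters $Y_i$. By (1), it is spanned over $S$, on either side, by the words in the $Y_i$ of length at most $r$.

By (3), a braid move changes a word of length $r$ by an element of $\tilde{\mathbf A}_{r-1}$. By (2), a word of length $r$ with two equal adjacent letters lies in $\tilde{\mathbf A}_{r-1}$. The word property of Coxeter groups \cite[Thm.~3.3.1]{BB} says that braid moves connect any two reduced words of the same element, and turn any nonreduced word into one with two equal adjacent letters. By induction on $r$, the $Y_w$ span $\tilde{\mathbf A}$ over $S$ on either side. Their images in $Q_W$ are linearly independent by \eqref{eq:indep}. So the surjection from $\tilde{\mathbf A}$ onto $\bD_F$ or $\bH_F$ is injective, and the $Y_w$ form a basis.
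\end{proof}

\begin{rem}
Since all $\eta_w^{ji}$ lie in $S$, the enlarged rings $\FG{R}_F^\sim$ and $\FG{R_F}^\sim_F$ of \cite{HMSZ} are equal to $S$. Thus Theorem~\ref{thm:main} gives the presentations of \cite[Thms.~6.14 and~8.14]{HMSZ} with no extension of scalars, also in type $G_2$.
\end{rem}

\begin{rem}
For $\bD_F$ one also recovers the generality of \cite{CZZ16}, where $R$ is any commutative ring, the $x_\alpha$ are not zero divisors, and $Q=S[x_\alpha^{-1}\mid\alpha\in\Phi]$. The Lazard ring is a polynomial ring over $\Z$ \cite{Laz}, so Proposition~\ref{prop:key} applies to the universal formal group law, and \eqref{eq:braid} specializes to $R$. Statement \eqref{eq:indep} still holds because the leading coefficients are units of $Q$. The proof of Theorem~\ref{thm:main} is unchanged.
\end{rem}

\section{Formal affine Demazure and Hecke algebras: explicit coefficients}\label{sec:explicit}

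We keep the notation of Section~\ref{sec:pres}. Extend $v_k$ and $\beta_k$ to all $k\in\Z$ by $v_k=v_{k-1}s_{i_k}$, so that $\beta_{k+m}=-\beta_k$. Put $a_k=c_{\beta_k}$ and $b_k=c_{-\beta_k}$. Define polynomials in a commuting variable $t$ by $f_0=g_0=0$, $f_1=g_1=t$ and
\begin{gather*}
  f_{k+1}=tf_k-a_kb_{k-1}f_{k-1},\qquad g_{k+1}=tg_k-a_{m-k}b_{m+1-k}\,g_{k-1},\\
  P=\sum_{1\le k\le m}a_{k+1}\dotsm a_m\,f_k\;-\sum_{1\le k\le m-2}a_1\dotsm a_{m-k-1}\,a_m\,g_k ,
\end{gather*}
where both sums are over $k\equiv m \pmod 2$. For $r\equiv m\pmod 2$, let $\theta_r$ be the coefficient of $t^r$ in $P$, and put $\theta_{r-1}=-\partial_i(\theta_r)$. Thus $\theta_m=1$ and $\theta_{m-1}=0$. Let $A_r$ be the product of the last $r$ factors of $A$, and let $\bar A_r$ be the same product in reverse order.

\begin{prop}\label{prop:explicit}
Each of the sums $\sum_{r=1}^m\theta_rA_r$ and $\sum_{r=1}^m\bar A_r\theta_r$ is unchanged when $i$ and $j$ are interchanged.
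\end{prop}

\begin{proof}
We show that the first sum equals $E=c_\Pi\sum_{w\in W_{ij}}(-1)^{\ell(w)}\delta_w$, which is symmetric in $i$ and $j$. Put $e_k=(-1)^{k}(\delta_{v_k}-\delta_{v_{k-1}})$. From $\delta_wX_l=c_{w\alpha_l}(\delta_w-\delta_{ws_l})$ we get
\[
  X_i=a_1e_1,\qquad X_j=b_0e_0,\qquad e_kX_{i_{k+1}}=b_{k-1}e_{k-1}+a_{k+1}e_{k+1}.
\]
By induction in both directions, $e_k$ is a left $Q$-combination of nonempty alternating words that end in $X_{i_k}$ and have length at most $\max(k,1-k)$. For $-m<k\le m$ this expression is unique. Form $P_k\in Q[t]$ from it by replacing a word of length $r$ with $t^r$ if it begins with $X_i$, and with $0$ otherwise. Then
\[
  P_0=0,\qquad a_1P_1=t,\qquad tP_k=b_{k-1}P_{k-1}+a_{k+1}P_{k+1}.
\]
It follows that $a_1\dotsm a_kP_k=f_k$ and $a_{m-1}\dotsm a_{m-k}P_{-k}=-g_k$ for $k\geq1$. Now $E=c_\Pi\sum e_k$, summed over $-m<k\le m$ with $k\equiv m\pmod 2$, and the corresponding sum $c_\Pi\sum P_k$ is $P$. So $E$ is a left combination of $A_1,\dotsc,A_m$, and the coefficient of $A_r$ is $\theta_r$ when $r\equiv m\pmod 2$.

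For the other coefficients, note that $s_i$ fixes $c_\Pi/c_i$, so $E=X_iz$ with $z\in Q\rtimes W_{ij}$. The elements $X_v$ and $\delta_iX_v$, for $v\in W_{ij}$ with $\ell(s_iv)>\ell(v)$, form a left $Q$-basis of $Q\rtimes W_{ij}$. Since $X_i\delta_i=-X_i$, there are $q_v\in Q$ with
\[
  E=\sum_vX_iq_vX_v=\sum_v\big(s_i(q_v)X_iX_v+\partial_i(q_v)X_v\big).
\]
As $\partial_is_i=-\partial_i$, the coefficient of $X_v$ is $-\partial_i$ of the coefficient of $X_iX_v$. This gives $\theta_{r-1}$.

Finally, $q\delta_w\mapsto c_\Pi\delta_{w^{-1}}q\,c_\Pi^{-1}$ is an anti-automorphism of $Q\rtimes W_{ij}$ that fixes $X_i$, $X_j$ and every element of $Q$. It carries the first sum to the second.
\end{proof}

\begin{example}[Demazure case]
For $m=2$ we get $\Delta_i\Delta_j=\Delta_j\Delta_i$. In general only terms with $1\le\ell(w)\le m-2$ occur in \eqref{eq:braid}, and for $m\geq3$
\[
  \theta_{m-2}=a_{m-1}a_m-a_1a_m-\sum_{k=2}^{m-1}a_kb_{k-1}.
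\]
The only further coefficient to be read from $P$ occurs for $m=6$:
\begin{align*}
  \theta_2={}&a_2b_1a_4b_3+a_2b_1a_5b_4+a_3b_2a_5b_4-a_5a_6(a_2b_1+a_3b_2)\\
  &+a_3a_4a_5a_6+a_1a_6(a_4b_5+a_3b_4)-a_1a_2a_3a_6 .
\end{align*}
To compare with \cite{HMSZ}, suppose $\langle\alpha_i^\vee,\alpha_j\rangle=-1$, write $i+2j$ for $\alpha_i+2\alpha_j$ and so on, and put $c_\lambda=x_\lambda^{-1}$ and $\kappa_{\lambda,\nu}=c_{\lambda+\nu}(c_\nu-c_{-\lambda})-c_\lambda c_\nu$. For $m=3,4,6$ the list $(\beta_1,\dotsc,\beta_m)$ is
\[
  (i,\,i+j,\,j),\qquad (i,\,i+j,\,i+2j,\,j),\qquad (i,\,i+j,\,2i+3j,\,i+2j,\,i+3j,\,j).
\]
Substitution shows that $\theta_{m-2}$ is, respectively,
\[
  \kappa_{i,j},\qquad \kappa_{i,j}+\kappa_{i+j,j},\qquad \kappa_{i,j}+\kappa_{-2i-3j,i+2j}+\kappa_{-i-2j,i+3j}+\kappa_{i+j,j}.
\]
Interchanging $i$ and $j$ reverses the lists and gives
\[
  \kappa_{j,i},\qquad \kappa_{j,i}+\kappa_{i+2j,-j},\qquad \kappa_{j,i}+\kappa_{2i+3j,-i-2j}+\kappa_{-i-3j,i+2j}+\kappa_{i+2j,-j}.
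\]
For $m=6$, the nine terms of $\theta_2$ are those of the element $\xi_{ji}$ of \cite{HMSZ}, and the reversed list gives $\xi_{ij}$. So the second identity of Proposition~\ref{prop:explicit} is exactly \cite[Prop.~6.8]{HMSZ}.
\end{example}

\begin{example}[Hecke case]
Substitute $T_l=X_l+\mu$ in the left side of \eqref{eq:braid}. The two alternating words of length $m-1$ cancel, and the other words of that length shorten by \eqref{eq:basic}. Since $\theta_{m-1}=0$, only terms with $\ell(w)\le m-2$ remain. For $m=2$ we get $T_iT_j=T_jT_i$.

For $m=3$, the element $\theta_1=a_2a_3-a_1a_3-a_2b_1$ is fixed by $s_i$. It is symmetric in $i$ and $j$ because $a_k+b_k=-\mu-\mu^{-1}$ for all $k$, so it is fixed by $s_j$ too. Hence
\[
  T_jT_iT_j-T_iT_jT_i=B-A+X_i-X_j=(T_i-T_j)(\theta_1+1).
\]
In terms of $\chi_\alpha=h_\alpha/x_\alpha=c_\alpha+\mu$, we have $\theta_1+1=\chi_{i+j}(\chi_j-\chi_{-i})-\chi_i\chi_j$. These are the relations of \cite[Prop.~8.10]{HMSZ}.
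\end{example}

\section{Formal affine Demazure and Hecke algebras: isomorphisms}\label{sec:iso}

Put $R_\Q=R\otimes_\Z\Q$. We assume that $R$ has characteristic zero, since otherwise $R_\Q=0$. Let $K=R_\Q\llbracket x_\gamma\rrbracket[x_\gamma^{-1}]$. We indicate the coefficient ring by a subscript, and write $F_A$ for the additive formal group law.

\begin{theo}\label{thm:iso}
\begin{enumerate}
  \item $\bD_{R_\Q,F}\cong\bD_{R_\Q,F_A}$.
  \item If $\kappa=0$ or $a_{11}\in R^\times$, then $\bH_F\otimes_S\FG{K}_F\cong\bD_{K,F_A}$.
\end{enumerate}
In particular, up to isomorphism these algebras do not depend on $F$.
\end{theo}

\begin{proof}
For (1) we follow \cite{HMSZ}. Over $R_\Q$ there is a series $e_F(u)=u+\dotsb$ with $e_F(u+v)=F(e_F(u),e_F(v))$ \cite[Ch.~IV, \S1]{Fro}. Then $x_\lambda\mapsto e_F(x_\lambda)$ is a $W$-equivariant isomorphism $\FG{R_\Q}_F\to\FG{R_\Q}_{F_A}$. It sends $\Delta_i$ to a unit multiple of $\Delta_i$.

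In (2) we have $S=\FG{R_F}_F\subset\FG{K}_F$. By Theorem~\ref{thm:main} and \eqref{eq:indep}, the tensor product is the subring $\bigoplus_wY_w\FG{K}_F$ of the twisted group algebra over $K$. This subring is generated by $\FG{K}_F$ and the elements $X_i=p_i\Delta_i$. The constant term of $p_i\in\FG{K}_F$ is $2x_\gamma$ or $-\Theta/a_{11}=2x_\gamma+\dotsb$, which is a unit of $K$. So $p_i$ is a unit, and the subring is $\bD_{K,F}$. Now apply (1) over $K$.
\end{proof}

\begin{rem}
Under the hypothesis of (2), one has $\bH_{R_\Q,F}\cong\bH_{R_\Q,F_A}$ even without inverting $x_\gamma$. Indeed, the substitution $x_\lambda\mapsto e_F(x_\lambda)$, $\lambda\in\Lambda$, turns $p_\alpha$ into $p(x_\gamma,x_\alpha)$, where $p(u,v)=2u-v+\dotsb$. By the formal implicit function theorem, $p(u,v)$ is a unit times $2\nu(u)-v$ for some series $\nu(u)=u+\dotsb$. So the image of $\bH_{R_\Q,F}$ is $\bH_{R_\Q,F_A}$ with $\nu(x_\gamma)$ in place of $x_\gamma$, and $x_\gamma\mapsto\nu(x_\gamma)$ is an automorphism of $R_\Q\llbracket x_\gamma\rrbracket$. The model for such statements is \cite[Thm.~9.3]{Lus}; see \cite{ZZ} for a version with a modified definition of $\bH_F$.
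\end{rem}

\end{document}
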